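\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\sR}{\mathsf R}
\newcommand{\rr}{\mathbf r}
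\newcommand{\kk}{\mathbf k}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tL}{\widetilde\Lambda}

\begin{document}

\title[Minimal sequences for Dynkin families]{Minimal sequences for Dynkin families: a Pieri rule for products with several square-irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product of a simple module with one real (square-irreducible) simple module has simple head. We determine the head of $\tau\circ\sigma_1^{d_1}\circ\cdots\circ\sigma_r^{d_r}$, where $\tau$ is any simple module and $\sigma_1,\dots,\sigma_r$ are real simple modules whose $R$-matrices form a Dynkin diagram. This applies to $p$-adic $\mathrm{GL}_n$, to symmetric quiver Hecke algebras and to quantum affine algebras of every type. The head is multiplicity free, each constituent comes from a unique minimal sequence of positive roots, and the steps of that sequence commute. For the family of simple roots, the minimal sequences are indexed by the irreducible components of a quiver Grassmannian. In characteristic zero, every non-degenerate family reduces to that one. The case of a cuspidal line gives Chan's description of the simple quotients of Bernstein-Zelevinsky derivatives, together with his embedding conjecture.
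\end{abstract}
\maketitle

\part{Introduction and preliminaries}

\section{Introduction}

\subsection{Minimal sequences of segments}
Fix a non-Archimedean local field $F$ and a cuspidal representation $\rho$ of some $\mathrm{GL}_m(F)$. Write $\nu=|\det|_F$, and write $\mathrm{Irr}_\rho$ for the irreducible smooth complex representations of general linear groups with cuspidal support in $\nu^{\mathbb Z}\rho$. A segment $\Delta$ gives an essentially square-integrable representation $\mathrm{St}(\Delta)$. The derivative $D_\Delta(\pi)$ of $\pi\in\mathrm{Irr}_\rho$ is the irreducible representation, if there is one, such that $\pi$ is a quotient of $\mathrm{St}(\Delta)\times D_\Delta(\pi)$. Composing derivatives in an ascending order defines $D_{\fm}(\pi)$ for a multisegment $\fm$.

Chan proved three facts about these operators. The $D_\fm(\pi)$ are exactly the simple quotients of the Bernstein-Zelevinsky derivatives of $\pi$ \cite{ChI,ChB}. Among the multisegments giving the same quotient there is a unique minimal one \cite{ChII}. The derivatives in a minimal multisegment can be taken in any order \cite{ChIII}. In \cite{ChIII} he asks what lies behind this commutativity, and proposes an embedding conjecture as an explanation. He also asks for a geometric counterpart, and for a parallel theory in which the $\mathrm{St}(\Delta)$ are replaced by other representations, such as Speh or ladder representations.

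We show that the theory needs only a family of square-irreducible objects arranged along a Dynkin diagram.

\subsection{Dynkin families and the poset $\cS_\bd(\pi,\tau)$}\label{ss families}
Let $(\cC,\circ)$ be one of the following monoidal categories, over an algebraically closed field $\kk$:
\begin{enumerate}
\item[(a)] the finite-dimensional graded modules over the symmetric quiver Hecke algebras of any symmetric Kac-Moody type, with $\kk$ of any characteristic;
\item[(b)] the finite-dimensional integrable modules over a quantum affine algebra $U_q'(\mathfrak g)$ of any type, with $\kk=\overline{\mathbb C(q)}$.
\end{enumerate}
The finite length representations with factors in $\mathrm{Irr}_\rho$, with $M\circ M'=M'\times M$, form the ungraded version of (a) in type $A_\infty$; see e.g.\ \cite{Gu}. So our results apply to them.

A simple object $\sigma$ is \emph{real}, or square-irreducible \cite{LM18}, if $\sigma\circ\sigma$ is simple. Essentially square-integrable, Speh and ladder representations are examples. For simple $\sigma,\sigma'$, let $\mathfrak d(\sigma,\sigma')$ be the order of the zero of the composite of their two renormalized $R$-matrices. For real objects it is zero exactly when $\sigma\circ\sigma'$ is simple.

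\begin{definition}
A \emph{Dynkin family} is a sequence $\sigma_1,\dots,\sigma_r$ of non-trivial real simple objects such that the quiver $Q$, with $\mathfrak d(\sigma_i,\sigma_j)$ arrows $i\to j$ for $i<j$, is a disjoint union of quivers of type $A$, $D$ or $E$. For $\bd\in\mathbb N^r$ put $\sigma^{\bd}=\sigma_1^{\circ d_1}\circ\cdots\circ\sigma_r^{\circ d_r}$.
\end{definition}

\begin{example}\label{ex line}
The family $\sigma_j=\nu^{c-j}\rho$ gives an equioriented quiver of type $A$, and this is Chan's setting. Any reordering of a Dynkin family is a Dynkin family. The representations $\mathrm{St}(\Delta)$ for $\Delta=[1,2]_\rho,[0]_\rho,[0,1]_\rho,[3]_\rho$ form a family of type $D_4$.
\end{example}

Let $\cR$ be the category of finite-dimensional graded modules over the quiver Hecke algebras of $Q$. A Dynkin family defines an exact monoidal functor $\cF:\cR\to\cC$ that sends the one-dimensional module $L(i)$ to $\sigma_i$. Order the positive roots by a reduced word adapted to $Q$. Each root $\beta$ has a root module $S_\beta\in\cR$, and $\sigma_\beta=\cF S_\beta$ is real simple or zero. For a multiset of positive roots $\fm=\{\gamma_1\le\dots\le\gamma_n\}$ and a simple $\tau\in\cC$, put $|\fm|=\sum\gamma_j$ and
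\[
I_\beta(\tau)=\hd(\tau\circ\sigma_\beta),\qquad I_\fm=I_{\gamma_n}\cdots I_{\gamma_1},\qquad \tl(\fm)=S_{\gamma_1}\circ\cdots\circ S_{\gamma_n}.
\]
Here $\hd$ denotes the head. Let $V_\beta$ be the indecomposable representation of $Q$ of dimension $\beta$, and put $V_\fm=\bigoplus V_{\gamma_j}$. Write $\fn\le\fm$ if $V_\fm$ is a degeneration of $V_\fn$. For simple $\pi$ and $\tau$ we study the poset
\[
\cS_\bd(\pi,\tau)=\{\fm:\ |\fm|=\bd,\ I_\fm(\tau)\cong\pi\}.
\]
For the cuspidal line of Example \ref{ex line}, roots are segments, $I_\fm$ is inverse to $D_\fm$, and $\le$ is the Zelevinsky ordering.

\subsection{Main results}

\begin{theorem}[=Theorem \ref{thm main}]\label{intro main}
Let $\sigma_1,\dots,\sigma_r$ be a Dynkin family, and let $\tau,\pi\in\cC$ be simple.
\begin{enumerate}
\item $\dim\Hom(\tau\circ\sigma^\bd,\pi)\le1$.
\item This space is non-zero if and only if $\cS_\bd(\pi,\tau)\neq\emptyset$.
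\item In that case $\cS_\bd(\pi,\tau)$ has a least element $\fn$.
\item A non-zero morphism $\tau\circ\sigma^\bd\to\pi$ factors through $\tau\circ\cF\tl(\fn)$, and it is non-zero on $\tau\circ\cF X$ for every non-zero submodule $X$ of $\tl(\fn)$.
\end{enumerate}
\end{theorem}

For $r=1$ this is the theorem of Kang-Kashiwara-Kim-Oh on simple heads \cite{KKKO15}. We call $\fn$ \emph{minimal for $\tau$} if $I_\fn(\tau)\ne0$ and $\fn$ is the least element of $\cS_{|\fn|}(I_\fn(\tau),\tau)$. The theorem then gives the Pieri rule
\[
\hd(\tau\circ\sigma^\bd)\cong\bigoplus_{\fn\text{ minimal for }\tau,\ |\fn|=\bd}I_\fn(\tau).
\]

\begin{theorem}[=Theorem \ref{thm comm}]\label{intro comm}
Suppose $\fn'+\fn''$ is minimal for $\tau$. Then $\fn'$ is minimal for $\tau$, $\fn''$ is minimal for $I_{\fn'}(\tau)$, and $I_{\fn''}I_{\fn'}(\tau)\cong I_{\fn'+\fn''}(\tau)$. In particular the operators in a minimal multiset can be applied in any order.
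\end{theorem}

The next two results say which multisets are minimal. First take $\cC=\cR$ and $\sigma_i=L(i)$. A simple module $\pi$ has Bernstein-Zelevinsky derivatives $\pi^{(\bd)}$, defined in Section \ref{s geometry}. It also determines a generic module $M$ over the preprojective algebra of $Q$. Let $K(\pi)$ be the largest submodule of $M$ that is a representation of $Q$. It plays the role of the highest derivative multisegment of \cite{ChI}.

\begin{theorem}[=Theorem \ref{thm geometry}]\label{intro geometry}
Let $Q$ be any Dynkin quiver and let $\pi\in\cR$ be simple. The socle of $\pi^{(\bd)}$ is multiplicity free, and its constituents are in bijection with the irreducible components of the quiver Grassmannian $\Gr_\bd(K(\pi))$. A general point of the component attached to $\tau$ is isomorphic to $V_\fn$, where $\fn$ is the least element of $\cS_\bd(\pi,\tau)$.
\end{theorem}

Call a Dynkin family \emph{non-degenerate} if $\cF$ kills no simple module. The strong duality data of \cite{KKOP24} are examples.

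\begin{theorem}[=Theorem \ref{thm universal}]\label{intro universal}
Suppose that $\kk$ has characteristic zero and that the family is non-degenerate. For every simple $\tau\in\cC$ there is a simple $\bar\tau\in\cR$ such that a multiset is minimal for $\tau$ if and only if it is minimal for $\bar\tau$.
\end{theorem}

One finds $\bar\tau$ from finitely many degrees of $R$-matrices, by solving a unitriangular linear system.

The main idea is as follows. For every non-zero quotient $X$ of $L(1)^{\circ d_1}\circ\cdots\circ L(r)^{\circ d_r}$, the $R$-matrix of $X$ with a suitable root module $S$ has a special form. It splits one copy of $S$ off the left of $X$ and merges the other copy into the right (Proposition \ref{prop key}). Naturality of $R$-matrices then forces a morphism $\tau\circ\cF X\to\pi$ to factor through $\hd(\tau\circ\cF S)$. This gives an induction on $\bd$ in which nothing about $\tau$ and $\pi$ is used except their simplicity.

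\subsection{Discussions on applications and earlier work}
For the cuspidal line, Theorem \ref{intro main}(4) proves \cite[Conjecture 11.3]{ChIII}; see Corollary \ref{cor conj}. In the same case, parts (1)--(3) and Theorem \ref{intro comm} are due to Chan \cite{ChI,ChII,ChIII,ChB}, and derivatives of order one go back to Grojnowski-Vazirani \cite{GV01}. Our proofs use neither branching laws nor the removal process.

For $\mathrm{GL}_n(F)$, Theorem \ref{intro main} describes the cosocle of $\sigma_r^{\times d_r}\times\cdots\times\sigma_1^{\times d_1}\times\tau$ for every $\tau\in\mathrm{Irr}_\rho$ and every Dynkin family of square-irreducible representations, taken in any order. Socle formulas for products with one square-irreducible factor are the subject of recent work of Lapid-M\'inguez \cite{LM26} and Droschl \cite{Dr}. The normal sequences of Kashiwara-Kim \cite{KK19} allow several factors, under a hypothesis that makes the head simple. The heads considered here are in general not simple.

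Gurevich \cite{Gu} translated Bernstein-Zelevinsky derivatives to quiver Hecke algebras. Section \ref{s geometry} uses generic extensions in the sense of Aizenbud-Lapid \cite{AL25}, and the generic subrepresentation types of \cite{CFR13}. Section \ref{s universal} treats degrees of $R$-matrices as tropical coordinates, an idea found in \cite{KK19,Cao}.

We prove nothing for quivers that are not Dynkin. In particular, at a root of unity we do not treat the derivatives that involve a whole cycle of cuspidal exponents.

\subsection{Organization}
Section \ref{s prelim} lists the results we quote. Section \ref{s whittaker} computes the $R$-matrix described above. Sections \ref{s main} and \ref{s comm} prove Theorems \ref{intro main} and \ref{intro comm}. Sections \ref{s geometry} and \ref{s universal} prove Theorems \ref{intro geometry} and \ref{intro universal}.

\section{$R$-matrices and two functors}\label{s prelim}

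\subsection{Notations}
The symbol $\circ$ always denotes the monoidal product. Composition is written by juxtaposition, and an object also stands for its identity morphism. In case (a) we ignore grading shifts. Thus $\Hom$ is spanned by homogeneous morphisms of all degrees, and the morphisms and submodules that we choose are homogeneous.

The affinization $M_z$ of $M$ is a free deformation of $M$ over $\kk[[z]]$. In case (a) it is obtained by adding $z$ to all the polynomial generators. In case (b), $z$ is a local coordinate at the spectral parameter $1$. Functors are applied to $M_z$ through the quotients $M_z/z^nM_z$.

\subsection{$R$-matrices}
We use the following facts. See \cite{KKKO15} for (R1) and (R2). For (R3), see \cite{KKK18,KKKO18} in case (a) and \cite{KKOP20} in case (b).
\begin{enumerate}
\item[(R1)] Suppose $Y\subset M_1\circ M_2$ and $Y'\subset M_2\circ M_3$ satisfy $Y\circ M_3\subset M_1\circ Y'$. Then there is $M\subset M_2$ with $Y\subset M_1\circ M$ and $M\circ M_3\subset Y'$.
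\item[(R2)] Let $\tau,\sigma$ be simple, with $\sigma$ real. Then $\Hom(\tau\circ\sigma,\sigma\circ\tau)$ is one-dimensional. The image of a non-zero element is simple, and it is both the head of $\tau\circ\sigma$ and the socle of $\sigma\circ\tau$. For fixed $\sigma$ it determines $\tau$.
\item[(R3)] For simple $M$ and $\sigma$, the morphisms $M\circ\sigma_z\to\sigma_z\circ M$ form a free $\kk[[z]]$-module of rank one. A generator $\sR_{M,\sigma}$ is invertible over $\kk((z))$, and its value $\rr_{M,\sigma}$ at $z=0$ is non-zero. An integer $\Lambda(M,\sigma)$ is attached to it, which in case (a) is the degree of $\rr_{M,\sigma}$.

If $M$ is a product of simple objects $M_j$, let $\sR_{M,\sigma}$ be the composite of the $\sR_{M_j,\sigma}$, and put $\Lambda(M,\sigma)=\sum\Lambda(M_j,\sigma)$. Then $\sR_{M,\sigma}$ is non-zero at $z=0$ and is compatible with all submodules of $M$. On a simple subquotient $\pi$ it induces $f\sR_{\pi,\sigma}$, where $f\in\kk[[z]]$ depends only on the isomorphism class of $\pi$ and
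\[ 2\ord f=\Lambda(M,\sigma)-\Lambda(\pi,\sigma). \]
\end{enumerate}
The mirror images of these statements also hold. In $\cR$, the symbols $\sR_{X,S}$, $\rr_{X,S}$ and $\Lambda(X,S)$ are defined for simple $S$ and any non-zero $X$. On a non-zero quotient $X'$ of $X$, the morphism $\sR_{X,S}$ induces $z^t\sR_{X',S}$, where $2t=\Lambda(X,S)-\Lambda(X',S)\ge0$.

\begin{lemma}\label{lem nonzero}
Let $\tau$ be simple.
\begin{enumerate}
\item If $f:Y\to M_1\circ\tau$ and $g:\tau\circ M_3\to Y'$ are non-zero, then $(M_1\circ g)(f\circ M_3)\neq0$.
\item Let $U,\sigma$ be simple with $\rr_{U,\sigma}$ invertible. If $\pi$ is a simple quotient of $\tau\circ U$, then $\Lambda(\pi,\sigma)=\Lambda(\tau,\sigma)+\Lambda(U,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (R1) to the image of $f$ and the kernel of $g$. By (1), $\sR_{\tau\circ U,\sigma}$ induces a morphism on $\pi\circ\sigma_z$ that is non-zero at $z=0$. So (2) follows from (R3).
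\end{proof}

\subsection{The duality functor}
Fix a Dynkin family. By \cite{KP18} in case (a), and by \cite{KKK18} and \cite[Section 4]{KKOP24} in case (b), there is an exact monoidal functor $\cF:\cR\to\cC$ with
\[
\cF L(i)\cong\sigma_i,\qquad \cF(X_z)\cong(\cF X)_z .
\]
In case (a) the second isomorphism is visible from the construction. The functor is the tensor product with the bimodule $\bigoplus(\sigma_{j_1})_{z_1}\circ\cdots\circ(\sigma_{j_n})_{z_n}$. The crossings act on it by $R$-matrices and divided differences, and these are invariant under a simultaneous translation of the $z_a$.

The functor $\cF$ sends a simple module to a simple object or to zero. Indeed, a non-trivial simple module is the image of a morphism $Y\circ L(i)\to L(i)\circ Y$ with $Y$ simple, so this follows from (R2) by induction. Hence $\cF$ sends a real simple module to a real simple object or to zero.

\subsection{Reflection functors}\label{ss reflection}
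The weight $\wt X\in\mathbb N^r$ of a module in $\cR$ is written in the basis of simple roots $\alpha_i$, and $(\ ,\ )$ is the Cartan form. Let $E_iX$ (resp.\ $E_i^*X$) be the sum of the word spaces of $X$ for the words that end (resp.\ begin) with $i$. The associated crystal data on simple modules are $\varepsilon_i,\tilde e_i$ and $\varepsilon_i^*,\tilde e_i^*$. For simple $Y$ one has \cite{KKOP18}
\begin{equation}\label{eq eps}
\Lambda(Y,L(i))=2\varepsilon_i(Y)-(\alpha_i,\wt Y),\qquad \Lambda(L(i),Y)=2\varepsilon^*_i(Y)-(\alpha_i,\wt Y).
\end{equation}
There is a graded monoidal equivalence $\cT_i:\ker E_i\to\ker E_i^*$ that acts on weights by $s_i$. On simple modules it is Saito's reflection, so that
\begin{equation}\label{eq saito}
\tilde e_i^{\max}\cT_iY\cong\tilde e_i^{*\max}Y .
\end{equation}
See \cite{Ka,Mc} in characteristic zero, and \cite{KKOP25,Mu} in general.

Fix a reduced word $i_1\cdots i_N$ of the longest element such that each $i_k$ is a source of $Q_k=s_{i_{k-1}}\cdots s_{i_1}Q$. Put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and order the roots by $\beta_1<\dots<\beta_N$. Let $\cD_k\subset\cR$ be the subcategory on which $\cT^{(k)}=\cT_{i_{k-1}}\cdots\cT_{i_1}$ is defined. Both $\cD_k$ and $\cT^{(k)}\cD_k$ are Serre subcategories. A non-zero product lies in one of them if and only if both factors do, because this holds for $\ker E_i$ and $\ker E_i^*$.

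We need two facts from \cite{Sa94}. First, applying $\cT_{i_k}\tilde e_{i_k}^{\max}$ for $k=1,\dots,N$ in turn sends every simple module to the unit object. Second, $L(i_k)$ lies in $\cT^{(k)}\cD_k$. The \emph{root module} $S_{\beta_k}$ is defined by $\cT^{(k)}S_{\beta_k}=L(i_k)$. It is real and simple. The module $\tl(\fm)$ lies in $\cD_k$ if and only if all roots of $\fm$ are $\ge\beta_k$.

Write $[V,V']=\dim\Hom(V,V')$. With our ordering,
\begin{equation}\label{eq directed}
\Hom_Q(V_\beta,V_\gamma)=0\ \text{ for }\beta<\gamma,\qquad \Ext^1_Q(V_\gamma,V_\beta)=0\ \text{ for }\beta\le\gamma .
\end{equation}
When $|\fn|=|\fm|$, we have $\fn\le\fm$ if and only if $[V_\beta,V_\fn]\le[V_\beta,V_\fm]$ for all $\beta$ \cite{Bo96}. By \eqref{eq directed}, the smallest root of $\fm$ is the smallest $\beta$ with $[V_\beta,V_\fm]>0$. This gives:

\begin{lemma}\label{lem smallest}
Let $\fn\le\fm$, and let $\beta$ be the smallest root of $\fm$. If $[V_\beta,V_\fn]>0$, then $\beta$ is the smallest root of $\fn$. \qed
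\end{lemma}

\part{Representation-theoretic aspects}

\section{Modules of Whittaker type}\label{s whittaker}

\subsection{Definition and first properties}
This section takes place in $\cR$. Let $P(i^d)$ be the polynomial representation of the nil-Hecke algebra, which is the projective cover of $L(i)^{\circ d}$. Put
\[
W_\bd=L(1)^{\circ d_1}\circ\cdots\circ L(r)^{\circ d_r},\qquad P_\bd=P(1^{d_1})\circ\cdots\circ P(r^{d_r}),
\]
so that $\cF W_\bd=\sigma^\bd$. Factors at non-adjacent vertices commute. So these modules depend only on $Q$, and the factor at any source can be placed first.

The word $1^{d_1}\cdots r^{d_r}$ arises only from the trivial shuffle. By Frobenius reciprocity, $\End(P_\bd)$ is therefore a tensor product of rings of symmetric polynomials, and $\dim\Hom(P_\bd,W_\bd)=1$. The quotient of $P_\bd$ by its endomorphisms of positive degree is $W_\bd$. Hence $W_\bd$ has a simple head $G_\bd$, and $G_\bd$ occurs in it only once.

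\begin{definition}
A module of weight $\bd$ is of \emph{Whittaker type} (for $Q$) if it is a non-zero quotient of $W_\bd$. Equivalently, its head is $G_\bd$ and it contains $G_\bd$ with multiplicity one.
\end{definition}

A non-zero morphism between modules of Whittaker type is surjective, since its cokernel does not contain $G_\bd$. In particular such a module has only scalar endomorphisms.

\begin{lemma}\label{lem reflect}
Let $i$ be a source of $Q$ and let $X\in\ker E_i$. Then $X$ is of Whittaker type for $Q$ if and only if $\cT_iX$ is of Whittaker type for $s_iQ$.
\end{lemma}

\begin{proof}
The modules $G_\be$ with $e_i=0$ are the same for $Q$ and $s_iQ$. A simple module $Y$ is some $G_\bd$ for $Q$ if and only if $\tilde e_i^{*\max}Y$ is one of these. It is some $G_\bd$ for $s_iQ$ if and only if $\tilde e_i^{\max}Y$ is one of these. Now use \eqref{eq saito} and the second form of the definition.
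\end{proof}

\begin{lemma}\label{lem costandard}
\begin{enumerate}
\item Every $\tl(\fm)$ is of Whittaker type. In particular $S_\beta=G_\beta$.
\item $\Lambda(\tl(\fm),S_\beta)=2[V_\beta,V_\fm]-(\beta,|\fm|)$.
\item If $\tl(\fn)$ is a quotient of $\tl(\fm)$, then $\fn\le\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $B\in\cD_k$ is of Whittaker type. Then $L(i_k)\circ\cT^{(k)}B$ is of Whittaker type for $Q_k$, since $i_k$ is a source. By Lemma \ref{lem reflect}, $S_{\beta_k}\circ B$ is of Whittaker type. Now use induction on the number of roots.

(2) Both sides are additive in $\fm$, so let $\fm=\{\gamma\}$. Both sides are preserved by the functors $\cT_i$ and the reflection functors for quivers. So we may assume that the smaller of $\beta,\gamma$ is $\alpha_i$ for a source $i$. If $\beta=\alpha_i$, then $\varepsilon_i(S_\gamma)=\delta_{\beta\gamma}=[V_\beta,V_\gamma]$. If $\gamma=\alpha_i$, then both $\varepsilon_i^*(G_\beta)$ and $[V_\beta,V_\gamma]$ equal the coefficient of $\alpha_i$ in $\beta$. Now apply \eqref{eq eps}.

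(3) The number $\Lambda(-,S_\beta)$ does not increase on passing to a quotient, so this follows from (2).
\end{proof}

\subsection{The $R$-matrix with the first root module}

\begin{lemma}\label{lem unique}
Let $X$ be of Whittaker type and let $S$ be simple. Every $\kk[[z]]$-linear morphism $X\circ S_z\to S_z\circ X$ is a multiple of $\sR_{X,S}$.
\end{lemma}

\begin{proof}
Invert $z$. Such a morphism is a map from $X\boxtimes S_z$ to the restriction of $S_z\circ X$. The polynomial generators have eigenvalue $0$ on $X$ and $z$ on $S_z$. These eigenvalues separate the layer $X\boxtimes S_z$ from the other layers of the Mackey filtration. So the morphisms form a space of dimension $\dim\End(X)\cdot\dim\End(S)=1$ over $\kk((z))$.
\end{proof}

\begin{proposition}\label{prop key}
Let $X$ be of Whittaker type and of weight $\bd\neq0$. Let $k\le N$ be the index with $X\in\cD_k$ and $X\notin\cD_{k+1}$, and put $S=S_{\beta_k}$. There are a module $B\in\cD_k$ of Whittaker type, a surjection $u:X\to S\circ B$ and a non-zero morphism $c:B\circ S\to X$ such that $\rr_{X,S}$ is the composite
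\[
X\circ S\xrightarrow{\ u\circ S\ }S\circ B\circ S\xrightarrow{\ S\circ c\ }S\circ X .
\]
\end{proposition}

The index $k$ exists because the longest element makes $\bd$ negative.

\begin{proof}
\textbf{Case 1:} $k=1$. Put $i=i_1$ and $E=E_i$, so that $S=L(i)$ and $EX\ne0$. For any module $Y$, the last polynomial generator acts on $EY$ as an endomorphism $y$. Let $m\ge1$ be minimal with $y^mEX=0$, and put $B=y^{m-1}EX$. Since $yB=0$, the inclusion $B\subset EX$ gives a non-zero morphism $c:B\circ S\to X$.

We have $W_\bd=L(i)^{\circ d_i}\circ W'$, where $W'$ does not involve $i$. The Mackey theorem gives $EW_\bd/yEW_\bd\cong W_{\bd-\alpha_i}$. As $B$ is a quotient of $EX/yEX$, it is of Whittaker type. So is $S\circ B$.

Let $n$ be the height of $\bd$, and write $x_a,\psi_a$ for the dots and the crossings. Then
\[
S_z\circ X=\bigoplus_{a=0}^n\psi_a\cdots\psi_1(S_z\boxtimes X).
\]
The terms with $a<n$ give the submodule in the Mackey sequence
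\[
0\to S_z\circ EX\to E(S_z\circ X)\to X\boxtimes S_z\to0 .
\]
The operator $y=x_{n+1}$ acts on the submodule through its action on $EX$, and on the quotient by $z$. So $y^m$ kills the submodule and induces a morphism $X\boxtimes S_z\to E(S_z\circ X)$. By Frobenius reciprocity this is a morphism $\sR:X\circ S_z\to S_z\circ X$.

Now put $z=0$. Then $y$ maps $E(S\circ X)$ into $S\circ EX$, so $y^m$ maps it into $S\circ B$. Thus $y^m$ induces a morphism $u:X\to S\circ B$, and by construction
\[
\sR|_{z=0}=(S\circ c)(u\circ S).
\]
We check that $y^m\neq0$ on $E(S\circ X)$. Take $w\in EX$ and put $v=\psi_n\cdots\psi_1(1\boxtimes w)$. The element $x_{a+1}\psi_a-\psi_ax_a$ acts by $1$ on words whose $a$-th and $(a+1)$-st letters agree, and by $0$ on the others. Therefore
\[
yv=\psi_{n-1}\cdots\psi_1(1\boxtimes w)+\sum_{a<n-1}\psi_a\cdots\psi_1(1\boxtimes w_a)
\]
for some $w_a\in EX$. The component of $y^mv$ with $a=n-1$ is thus given by $y^{m-1}w$, which is non-zero for some $w$. Hence $u\neq0$ and $\sR|_{z=0}\ne0$. Being a non-zero morphism between modules of Whittaker type, $u$ is surjective. By Lemma \ref{lem unique}, $\sR|_{z=0}=\rr_{X,S}$ after rescaling $c$.

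\textbf{Case 2:} $k$ is arbitrary. Put $i=i_k$. By Lemma \ref{lem reflect}, Case 1 applies to $X'=\cT^{(k)}X$ and $Q_k$. It gives $B',u',c'$ and $\sR'$. Since $L(i)\circ B'$ is a quotient of $X'$, the module $B'$ lies in $\cT^{(k)}\cD_k$. So $B',u',c'$ are the images of some $B,u,c$, and $B$ is of Whittaker type.

We claim that $\cT^{(k)}(S_z)\cong L(i)_z$, after rescaling $z$. The left side is a graded $\kk[x]$-module that is free of rank one in $z$. So $x$ acts on it by $az$ for a scalar $a$, and we must show $a\ne0$. Roots are primitive vectors, so some coefficient $b_j$ of $\beta_k$ is non-zero in $\kk$. The sum of the dots on the strands of colour $j$ is central, and it acts on $S_z$ by $b_jz$. Hence $S_z/z^2S_z$ is not semisimple, and $a\neq0$.

Thus $\sR'$ comes from a morphism $X\circ S_z\to S_z\circ X$ whose value at $z=0$ is the non-zero morphism $(S\circ c)(u\circ S)$. We conclude by Lemma \ref{lem unique}.
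\end{proof}

\section{Multiplicity one and the embedding model}\label{s main}

\subsection{Transfer of $R$-matrices}

\begin{lemma}\label{lem transfer}
Let $S\in\cR$ be simple with $\sigma=\cF S\ne0$. There is a linear form $\ell_S$ on $\mathbb Z^r$ with the following property. Let $X$ be a quotient of a product of modules $L(i)$, and let $\tau,\pi\in\cC$ be simple with $\Hom(\tau\circ\cF X,\pi)\neq0$. Then
\begin{equation}\label{eq ineq}
\Lambda(\pi,\sigma)\le\Lambda(\tau,\sigma)+\Lambda(X,S)+\ell_S(\wt X).
\end{equation}
Moreover there is a scalar $a$ such that, for all $\phi:\tau\circ\cF X\to\pi$,
\begin{equation}\label{eq natural}
(\sigma\circ\phi)(\rr_{\tau,\sigma}\circ\cF X)(\tau\circ\cF\rr_{X,S})=a\,\rr_{\pi,\sigma}(\phi\circ\sigma).
\end{equation}
We have $a\neq0$ if and only if \eqref{eq ineq} is an equality.
\end{lemma}

\begin{proof}
By (R3), $\cF\sR_{L(i),S}=f_i\sR_{\sigma_i,\sigma}$ for some $f_i\in\kk[[z]]$. We have $f_i\neq0$, because $\sR_{L(i),S}$ is invertible up to a power of $z$. Define
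\[
\ell_S(\alpha_i)=2\ord f_i+\Lambda(\sigma_i,\sigma)-\Lambda(L(i),S).
\]
Let $W\to X$ be a surjection from a product of modules $L(i)$, and put $\bd=\wt X$. Then $\cF\sR_{W,S}=\prod f_i^{d_i}\cdot\sR_{\cF W,\sigma}$. Also $\sR_{W,S}$ induces $z^t\sR_{X,S}$, with $2t=\Lambda(W,S)-\Lambda(X,S)$. Apply (R3) to the product $\tau\circ\cF W$ and its simple quotient $\pi$. We get
\[
(\sigma_z\circ\phi)(\sR_{\tau,\sigma}\circ\cF X)(\tau\circ\cF\sR_{X,S})=g\,\sR_{\pi,\sigma}(\phi\circ\sigma_z),
\]
where $g\in\kk((z))$ is independent of $\phi$, and $2\ord g$ is the right side of \eqref{eq ineq} minus the left side. If $\phi\neq0$, then $\rr_{\pi,\sigma}(\phi\circ\sigma)\ne0$. So $g$ has no pole, and we take $a=g(0)$.
\end{proof}

For a root $\beta$ with $\sigma_\beta\neq0$, put
\[
\kappa_\beta(\fm)=2[V_\beta,V_\fm]-(\beta,|\fm|)+\ell_{S_\beta}(|\fm|).
\]
This is additive in $\fm$. If $I_\fm(\tau)\ne0$, it is a simple quotient of $\tau\circ\cF\tl(\fm)$. So Lemmas \ref{lem costandard} and \ref{lem transfer} give
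\begin{equation}\label{eq kappa}
\Lambda(I_\fm(\tau),\sigma_\beta)\le\Lambda(\tau,\sigma_\beta)+\kappa_\beta(\fm).
\end{equation}

\subsection{Faithful morphisms}
Call $\phi:\tau\circ\cF X\to\pi$ \emph{faithful} if it is non-zero on $\tau\circ\cF X'$ for every non-zero submodule $X'$ of $X$. Every non-zero morphism $\tau\circ\sigma^\bd\to\pi$ induces a faithful morphism on a unique quotient $X$ of $W_\bd$.

\begin{proposition}\label{prop main}
Let $\tau,\pi$ be simple, with $H=\Hom(\tau\circ\sigma^\bd,\pi)\neq0$. Then $\dim H=1$, and there is a multiset $\fn$ with a faithful morphism $\tau\circ\cF\tl(\fn)\to\pi$ and $\fn\in\cS_\bd(\pi,\tau)$. If $\fn=\beta+\fm$, with $\beta$ the smallest root of $\fn$, then:
\begin{enumerate}
\item there is a faithful morphism $I_\beta(\tau)\circ\cF\tl(\fm)\to\pi$;
\item $\Lambda(\pi,\sigma_\beta)=\Lambda(\tau,\sigma_\beta)+\kappa_\beta(\fn)$.
\end{enumerate}
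\end{proposition}

\begin{proof}
We use induction on the height of $\bd$. The case $\bd=0$ is Schur's lemma.

Let $X$ be the quotient of $W_\bd$ by the largest submodule $X'$ such that every element of $H$ kills $\tau\circ\cF X'$. Then $X$ is of Whittaker type and $H=\Hom(\tau\circ\cF X,\pi)$. Take $k,S,B,u,c$ as in Proposition \ref{prop key}, and put $\beta=\beta_k$ and $\sigma=\sigma_\beta$. For $\phi\in H$ put
\[
\phi'=\phi(\tau\circ\cF c):\ \tau\circ\cF B\circ\sigma\to\pi .
\]
The image of $c$ is a non-zero submodule of $X$, so $\phi'\neq0$ for some $\phi$. In particular $\sigma\neq0$. Put
\[
q=(\rr_{\tau,\sigma}\circ\cF B)(\tau\circ\cF u):\ \tau\circ\cF X\to\sigma\circ\tau\circ\cF B .
\]
Since $u$ is surjective, the image of $q$ is $I_\beta(\tau)\circ\cF B$ by (R2). By Proposition \ref{prop key}, equation \eqref{eq natural} now reads
\begin{equation}\label{eq main}
(\sigma\circ\phi')(q\circ\sigma)=a\,\rr_{\pi,\sigma}(\phi\circ\sigma)\qquad\text{for all }\phi\in H .
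\end{equation}
If $\phi'\neq0$, the left side is non-zero, by Lemma \ref{lem nonzero}(1) and the surjectivity of $u$. So $a\ne0$, and \eqref{eq ineq} is an equality.

The left side of \eqref{eq main} kills $(\ker q)\circ\sigma$. So $\rr_{\pi,\sigma}$ kills $\phi(\ker q)\circ\sigma$. As $\pi$ is simple and $\rr_{\pi,\sigma}\neq0$, we get $\phi(\ker q)=0$ for every $\phi\in H$. This has two consequences. First, $\ker u=0$ by the definition of $X$, so $X\cong S\circ B$. Second, $H$ embeds in
\[
\Hom(I_\beta(\tau)\circ\cF B,\pi)\subset\Hom(I_\beta(\tau)\circ\sigma^{\bd-\beta},\pi).
\]
By induction $\dim H=1$. So a non-zero $\phi\in H$ is faithful on $X$.

The induced morphism $I_\beta(\tau)\circ\cF B\to\pi$ is faithful as well. Indeed, if it killed $I_\beta(\tau)\circ\cF B'$, then $\phi$ would kill $\tau\circ\cF(S\circ B')$. By induction, $B\cong\tl(\fm)$ and $\pi\cong I_\fm I_\beta(\tau)$ for some $\fm$. Since $B\in\cD_k$, all roots of $\fm$ are $\ge\beta$. So $\fn=\beta+\fm$ satisfies $X\cong\tl(\fn)$ and $\pi\cong I_\fn(\tau)$. We have proved (1), and (2) is the equality in \eqref{eq ineq}.
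\end{proof}

\begin{theorem}\label{thm main}
Let $\tau,\pi\in\cC$ be simple. The space $\Hom(\tau\circ\sigma^\bd,\pi)$ is one-dimensional if $\cS_\bd(\pi,\tau)\neq\emptyset$, and is zero otherwise. In the first case $\cS_\bd(\pi,\tau)$ has a least element. It is the unique $\fn$ with $|\fn|=\bd$ for which there is a faithful morphism $\tau\circ\cF\tl(\fn)\to\pi$.
\end{theorem}

\begin{proof}
If $\fm\in\cS_\bd(\pi,\tau)$, then Lemma \ref{lem costandard}(1) gives surjections
\[
\tau\circ\sigma^\bd\to\tau\circ\cF\tl(\fm)\to\pi .
\]
Together with Proposition \ref{prop main}, this proves the first assertion. Let $\fn$ be as in that proposition. By multiplicity one, the displayed morphism has faithful quotient $\tl(\fn)$. So $\tl(\fn)$ is a quotient of $\tl(\fm)$, and $\fn\le\fm$ by Lemma \ref{lem costandard}(3). The same lemma shows that $\tl(\fn)$ determines $\fn$.
\end{proof}

\subsection{The embedding conjecture}
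We return to the cuspidal line. Here $\tl(\fn)$ is identified with the product $\mathrm{St}(\Delta_1)\times\cdots\times\mathrm{St}(\Delta_n)$ over the segments of $\fn$ in an ascending order.

\begin{corollary}[{\cite[Conjecture 11.3]{ChIII}}]\label{cor conj}
Let $\pi\in\mathrm{Irr}_\rho$, and let $\fn$ be minimal to $\pi$ in the sense of \cite{ChIII}. Then the non-zero morphism from $D_\fn(\pi)\boxtimes\tl(\fn)$ to the corresponding Jacquet module $\pi_N$ is injective.
\end{corollary}

\begin{proof}
Take the family $\sigma_j=\nu^{c-j}\rho$, long enough to contain the support of $\fn$. Then $\cF$ is the inclusion of a Serre subcategory, and $\fn$ is minimal for $\tau=D_\fn(\pi)$. Second adjointness gives
\[
\Hom(\tau\boxtimes X,\pi_N)\cong\Hom(X\times\tau,\pi),
\]
naturally in $X$. Every submodule of $\tau\boxtimes\tl(\fn)$ has the form $\tau\boxtimes X$. So injectivity is the same as faithfulness, which holds by Theorem \ref{thm main}.
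\end{proof}

\section{Commutativity and minimality}\label{s comm}

\subsection{A numerical criterion}

\begin{lemma}\label{lem criterion}
Let $\fn=\beta+\fm$, with $\beta$ the smallest root of $\fn$, and suppose $\pi=I_\fn(\tau)\ne0$. Then $\fn$ is minimal for $\tau$ if and only if $\fm$ is minimal for $I_\beta(\tau)$ and
\[
\Lambda(\pi,\sigma_\beta)=\Lambda(\tau,\sigma_\beta)+\kappa_\beta(\fn).
\]
\end{lemma}

\begin{proof}
The conditions are necessary by Proposition \ref{prop main} and Theorem \ref{thm main}. Assume that they hold, and let $\fn_0\le\fn$ be the least element of $\cS_{|\fn|}(\pi,\tau)$. By \eqref{eq kappa} we have $\kappa_\beta(\fn_0)\ge\kappa_\beta(\fn)$. This means $[V_\beta,V_{\fn_0}]\ge[V_\beta,V_\fn]>0$. By Lemma \ref{lem smallest}, $\beta$ is the smallest root of $\fn_0$. So $\fn_0-\beta$ and $\fm$ are both least in $\cS_{|\fm|}(\pi,I_\beta(\tau))$, and $\fn_0=\fn$.
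\end{proof}

\subsection{Commutativity for the smallest root}

\begin{lemma}\label{lem first}
Let $\fn=\beta+\fm$ be minimal for $\tau$, with $\beta$ the smallest root of $\fn$. Then $\fm$ is minimal for $\tau$, and $I_\fn(\tau)\cong I_\beta I_\fm(\tau)$.
\end{lemma}

\begin{proof}
We keep the notations of the proof of Proposition \ref{prop main}, with $\pi=I_\fn(\tau)$ and $\phi\neq0$. We identify $X$ with $S\circ B$, where $B=\tl(\fm)$. Thus $q=\rr_{\tau,\sigma}\circ\cF B$.

Let $\chi:\tau\circ\cF B\to Y$ be the quotient by the largest submodule $Y_0$ with $\phi'(Y_0\circ\sigma)=0$. Write $\phi'=p(\chi\circ\sigma)$. Then $Y\neq0$, and $p:Y\circ\sigma\to\pi$ is non-zero on $Y'\circ\sigma$ for every non-zero $Y'\subset Y$.

Choose a simple submodule $\omega\subset Y$. Then $\pi=\hd(\omega\circ\sigma)$, so (R2) gives an embedding $\iota:\pi\to\sigma\circ\omega\subset\sigma\circ Y$. By Lemma \ref{lem nonzero}(1) and (R2), we can scale $\iota$ so that $(\sigma\circ p)(\iota\circ\sigma)=a\,\rr_{\pi,\sigma}$. Put
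\[
g=(\sigma\circ\chi)q-\iota\phi:\ \tau\circ\sigma\circ\cF B\to\sigma\circ Y .
\]
By \eqref{eq main}, $(\sigma\circ p)(g\circ\sigma)=0$. By (R1), there is $Y'\subset Y$ such that $g$ has image in $\sigma\circ Y'$ and $p(Y'\circ\sigma)=0$. So $Y'=0$ and $g=0$, that is,
\begin{equation}\label{eq chi}
(\sigma\circ\chi)(\rr_{\tau,\sigma}\circ\cF B)=\iota\phi .
\end{equation}
The right side has image in $\sigma\circ\omega$. By Lemma \ref{lem nonzero}(1), the surjection $\tau\circ\cF B\to Y/\omega$ is zero. So $Y=\omega$ is simple.

If $\chi$ killed $\tau\circ\cF B'$, then $\phi$ would kill $\tau\circ\cF(S\circ B')$ by \eqref{eq chi}. So $\chi$ is faithful. By Theorem \ref{thm main}, $\fm$ is minimal for $\tau$ and $\omega\cong I_\fm(\tau)$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm comm}
Let $\fn=\fn'+\fn''$ be minimal for $\tau$. Then $\fn'$ is minimal for $\tau$, $\fn''$ is minimal for $I_{\fn'}(\tau)$, and $I_{\fn''}I_{\fn'}(\tau)\cong I_\fn(\tau)$.
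\end{theorem}

\begin{proof}
We use induction on the number of roots in $\fn$. Let $\beta$ be the smallest one, and write $\fn=\beta+\fm'+\fm''$. It is enough to treat the two splittings $(\beta+\fm',\fm'')$ and $(\fm',\beta+\fm'')$. Put $\pi=I_\fn(\tau)$ and $\omega=I_{\fm'}I_\beta(\tau)$.

By Lemma \ref{lem criterion}, $\fm'+\fm''$ is minimal for $I_\beta(\tau)$. By induction, $\fm'$ is minimal for $I_\beta(\tau)$, $\fm''$ is minimal for $\omega$, and $I_{\fm''}(\omega)\cong\pi$. By \eqref{eq kappa},
\[
\Lambda(\omega,\sigma_\beta)\le\Lambda(\tau,\sigma_\beta)+\kappa_\beta(\beta+\fm'),\qquad
\Lambda(\pi,\sigma_\beta)\le\Lambda(\omega,\sigma_\beta)+\kappa_\beta(\fm'').
\]
The sum of these inequalities is an equality by Lemma \ref{lem criterion}. So both are equalities. By the first, $\beta+\fm'$ is minimal for $\tau$. This settles the first splitting.

By Lemma \ref{lem first}, $\fm'$ is minimal for $\tau$, and $\omega\cong I_\beta(\tau')$ with $\tau'=I_{\fm'}(\tau)$. Lemma \ref{lem criterion} applies to the multiset $\{\beta\}$, which is always minimal because $V_\beta$ has an open orbit. It gives $\Lambda(\omega,\sigma_\beta)=\Lambda(\tau',\sigma_\beta)+\kappa_\beta(\beta)$. Hence
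\[
\Lambda(\pi,\sigma_\beta)=\Lambda(\tau',\sigma_\beta)+\kappa_\beta(\beta+\fm''),\qquad \pi\cong I_{\beta+\fm''}(\tau').
\]
By Lemma \ref{lem criterion} again, $\beta+\fm''$ is minimal for $\tau'$.
\end{proof}

\part{Geometric and combinatorial aspects}

\section{Derivatives and quiver Grassmannians}\label{s geometry}

In this section $\cC=\cR$ and $\sigma_i=L(i)$.

\subsection{Bernstein-Zelevinsky derivatives}
For $\pi\in\cR$ put $\pi^{(\bd)}=\Hom(P_\bd,\Res\pi)$, where $\Res$ is the restriction to the weights $(\wt\pi-\bd,\bd)$. Thus
\[
\Hom(\tau,\pi^{(\bd)})=\Hom(\tau\circ P_\bd,\pi).
\]
For the equioriented quiver of type $A$, these are the blocks of the usual derivatives; compare \cite{Gu}.

\begin{lemma}\label{lem BZ}
For simple $\tau,\pi$, we have $\Hom(\tau,\pi^{(\bd)})=\Hom(\tau\circ W_\bd,\pi)$.
\end{lemma}

\begin{proof}
Put $m_Q(\tau,\pi)=\dim\Hom(\tau\circ P_\bd,\pi)$, where $\bd=\wt\pi-\wt\tau$. It suffices to show $m_Q(\tau,\pi)\le1$, since endomorphisms of $P_\bd$ of positive degree then act by zero on this space.

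Let $i$ be a source. Put $l=\varepsilon_i(\tau)$, $j=\varepsilon_i(\pi)$, $\tau_0=\tilde e_i^l\tau$ and $\pi_0=\tilde e_i^j\pi$. The module $L(i)^{\circ l}\circ P(i^d)$ is a quotient of $P(i^{l+d})$. So $\tau\circ P_\bd$ is a quotient of $\tau_0\circ P_\be$, where $\be=\bd+l\alpha_i$. Also $\pi$ embeds in the module coinduced from $\pi_0\boxtimes L(i)^{\circ j}$. By the Mackey theorem, the corresponding restriction of $\tau_0\circ P_\be$ is $(\tau_0\circ P_{\be-j\alpha_i})\boxtimes P(i^j)$. Hence $m_Q(\tau,\pi)\le m_Q(\tau_0,\pi_0)$.

The module $U=\Hom(\tau_0,\Res\pi_0)$ represents the functor $X\mapsto\Hom(\tau_0\circ X,\pi_0)$. It lies in $\ker E_i$, and $m_Q(\tau_0,\pi_0)$ is the multiplicity of $G_{\wt U}$ in $U$. As $\cT_i$ is a monoidal equivalence, $\cT_iU$ is the largest submodule lying in $\ker E_i^*$ of the analogous module for $(\cT_i\tau_0,\cT_i\pi_0)$. By Lemma \ref{lem reflect},
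\[
m_Q(\tau_0,\pi_0)\le m_{s_iQ}(\cT_i\tau_0,\cT_i\pi_0).
\]
Repeat this for $i=i_1,\dots,i_N$. At the end $\pi$ has become the unit object, where the bound is clear.
\end{proof}

\subsection{Generic preprojective modules}
Let $\Pi$ be the preprojective algebra of $Q$ over $\mathbb C$. Representations of $Q$ are the $\Pi$-modules on which the reversed arrows act by zero. Let $K(M)$ be the largest such submodule of a $\Pi$-module $M$. Crawley-Boevey's formula \cite{CB00} states that
\begin{equation}\label{eq CB}
\dim\Ext^1_\Pi(M,M')=[M,M']+[M',M]-(\dim M,\dim M').
\end{equation}
For representations $V,V'$ of $Q$, the right side is $\dim\Ext^1_Q(V,V')+\dim\Ext^1_Q(V',V)$. Therefore:
\begin{enumerate}
\item[(E)] If $\Ext_Q^1(V',V)=0$, then in any exact sequence of $\Pi$-modules $0\to V'\to M\to V\to0$, the module $M$ is a representation of $Q$.
\end{enumerate}

The stack of $\Pi$-modules of dimension $\be$ has pure dimension $-\frac12(\be,\be)$. Its irreducible components are indexed by the simple modules $\pi\in\cR$ of weight $\be$ \cite{KS97,LV11}. We say that $M$ is \emph{generic for $\pi$} if it is a generic point, over $\overline{\mathbb Q}$, of the component of $\pi$. Further generic choices are made over a field of definition of the previous data. Two modules generic for $\pi$ are conjugate under an automorphism of $\mathbb C$. So $K(\pi)=K(M)$ is well defined up to isomorphism. If one member of an irreducible family is generic for $\pi$, then so is its generic member.

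We normalize the indexing so that $\tilde e_i^{\max}$ divides $M$ by its $i$-socle, and $\tilde e_i^{*\max}$ takes the kernel of the map from $M$ to its $i$-head. By \cite{BK12}, there is an exact equivalence $\Sigma_i$ from modules with zero $i$-head to modules with zero $i$-socle. It takes a module generic for $\pi$ to one generic for $\cT_i^{-1}\pi$. If $i$ is a sink, it extends the usual reflection functor on representations of $Q$.

\begin{lemma}\label{lem extension}
Let $0\to V_\beta\to M\to M'\to0$ be an exact sequence of $\Pi$-modules. The following are equivalent:
\begin{enumerate}
\item $M'$ is generic for some $\tau$, and the extension class is generic;
\item $M$ is generic for some $\pi$, and the map $V_\beta\to M$ is generic.
\end{enumerate}
When they hold, $\pi\cong I_\beta(\tau)$.
\end{lemma}

\begin{proof}
The equivalence is the usual dimension count; compare \cite{KS97,AL25}. Put $\be=\dim M'$, and consider the stack of such sequences with $[V_\beta,M']=h$. As $V_\beta$ is rigid over $\Pi$, this condition is equivalent to $[V_\beta,M]=h+1$. The fibre over $M'$ is irreducible of dimension $h-(\beta,\be)$, by \eqref{eq CB}. A non-empty fibre over $M$ is irreducible of dimension $h+1$. Now
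\[
-\tfrac12(\be,\be)+h-(\beta,\be)=-\tfrac12(\be+\beta,\be+\beta)+h+1 .
\]
So (1) and (2) both describe the generic points of the components of this dimension.

We show that $\pi\cong I_\beta(\tau)$ whenever $M$ and $M'$ are generic for $\pi$ and $\tau$. Use induction on the number of reflections at sinks needed to make $\beta$ simple. If $\beta=\alpha_i$, then $M$ and $M'$ have the same quotient by the $i$-socle, and the claim follows.

Otherwise let $i$ be the next sink. Then $V_\beta$ has zero $i$-head, so $M$ and $M'$ have $i$-heads of the same dimension $a$. Pass to the kernels of the maps to the $i$-heads, and apply $\Sigma_i$. This gives a sequence of the same kind for $s_iQ$ and $s_i\beta$. By Lemmas \ref{lem reflect} and \ref{lem costandard}(1), $\cT_i$ takes the root module of $s_i\beta$ for $s_iQ$ to $S_\beta$. So $E_i^*S_\beta=0$, and by induction
\[
\tilde e_i^{*a}\pi\cong\hd(\tilde e_i^{*a}\tau\circ S_\beta).
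\]
The simple module $I_\beta(\tau)$ is a quotient of $L(i)^{\circ a}\circ(\tilde e_i^{*a}\tau\circ S_\beta)$, and the second factor is killed by $E_i^*$. So $\tilde e_i^{*a}I_\beta(\tau)$ is also $\hd(\tilde e_i^{*a}\tau\circ S_\beta)$. Hence $I_\beta(\tau)\cong\pi$.
\end{proof}

\subsection{Open types}
Let $K$ be a representation of $Q$. A subrepresentation has \emph{type} $\fn$ if it is isomorphic to $V_\fn$. Those of type $\fn$ are the images of the injective maps $V_\fn\to K$. So they form an irreducible subset of $\Gr_{|\fn|}(K)$, if there are any. Call $\fn$ \emph{open in $K$} if this subset has non-empty interior. There are finitely many types, so the open types are in bijection with the irreducible components \cite{CFR13}.

\begin{lemma}\label{lem open}
Let $\fn$ be open in $K$, and let $V$ be an interior point of the set of subrepresentations of type $\fn$.
\begin{enumerate}
\item Every submultiset of $\fn$ is open in $K$.
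\item For every $\gamma\in\fn$, the map $\Hom(V_\gamma,K)\to\Hom(V_\gamma,K/V)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $V=V'\oplus V''$. If $V_1$ is close to $V'$, then the sum $V_1+V''$ is direct and close to $V$. So it has type $\fn$, and $V_1\cong V'$.

(2) Write $V=V'\oplus V_\gamma$, and let $j:V_\gamma\to K/V'$ be the embedding. Since $V_\gamma$ is rigid, a map $V_\gamma\to K/V$ lifts to some $g:V_\gamma\to K/V'$. Let $0\to V'\to Y\to V_\gamma\to0$ be the extension pulled back along $g$. The map $j$ lifts to $K$. So for small $t\neq0$, the preimage in $K$ of $(j+tg)(V_\gamma)$ is isomorphic to $Y$. This preimage is close to $V$, so $Y\cong V'\oplus V_\gamma$. An extension with such a middle term splits. Hence $g$ lifts to $K$.
\end{proof}

\begin{theorem}\label{thm geometry}
Let $\pi\in\cR$ be simple. A multiset $\fn$ is open in $K(\pi)$ if and only if $\pi\cong I_\fn(\tau)$ for a simple $\tau$ for which $\fn$ is minimal. The socle of $\pi^{(\bd)}$ is the direct sum of these $\tau$, over the open types $\fn$ with $|\fn|=\bd$, and they are pairwise non-isomorphic.
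\end{theorem}

\begin{proof}
The second assertion follows from the first, by Lemma \ref{lem BZ}, Theorem \ref{thm main} and the injectivity of $I_\fn$. Let $M$ be generic for $\pi$, and put $K=K(M)$.

\emph{Claim 1: If $\fn$ is open in $K$, then $\pi\cong I_\fn(\tau)$ for some $\tau$, and $M/V$ is generic for $\tau$ when $V$ is a generic subrepresentation of type $\fn$.}

Write $\fn=\fm+\gamma$, with $\gamma$ the largest root. Let $V=V'\oplus V''$ be the image of a generic map $V_\fm\oplus V_\gamma\to K$. By Lemma \ref{lem extension}, $M_1=M/V''$ is generic for some $\pi_1$ with $I_\gamma(\pi_1)\cong\pi$.

Let $V_1\subset K(M_1)$ be close to $V/V''$, and let $\fm_1\le\fm$ be its type. By \eqref{eq directed} and semicontinuity, $\Ext^1_Q(V_\gamma,V_1)=0$. By (E), the preimage of $V_1$ in $M$ lies in $K$. It is close to $V$, so it has type $\fn$. Thus $\fn\le\fm_1+\gamma\le\fm+\gamma=\fn$, and $\fm_1=\fm$. So $\fm$ is open in $K(M_1)$.

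By induction, $\pi_1\cong I_\fm(\tau)$, and $M_1/V_1$ is generic for $\tau$ when $V_1$ is generic of type $\fm$. The preimage of such a $V_1$ has type $\fn$. This proves Claim 1.

\emph{Claim 2: If $\pi\cong I_\fn(\tau)$ with $\fn$ minimal for $\tau$, then $\fn$ is open in $K$.}

Start from a module generic for $\tau$. Take generic extensions by the $V_\gamma$ for $\gamma\in\fn$, in increasing order. By Lemma \ref{lem extension} the result is generic for $\pi$, and we may assume that it is $M$. So $M$ has a submodule $V$, filtered by these $V_\gamma$, such that $M/V$ is generic for $\tau$. By \eqref{eq directed} and (E), $V$ lies in $K$, and its type is $\le\fn$.

An irreducible component through $V$ has an open type $\fn_1\le\fn$. The quotient of $M$ by its generic point is again generic for $\tau$. By Claim 1, $\pi\cong I_{\fn_1}(\tau)$. So $\fn_1=\fn$ by minimality.

\emph{Claim 3: In Claim 1, $\fn$ is minimal for $\tau$.}

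We use induction on the number of roots. Let $\beta$ be the smallest root of $\fn$, and let $V$ be generic of type $\fn$. We have $\Ext^1_Q(V,V_\beta)=0$. By (E), every map $V_\beta\to M/V$ therefore has image in $K/V$. By Lemma \ref{lem open}(2) it lifts to $M$. So
\[
[V_\beta,M]-[V_\beta,M/V]=[V_\beta,V]>0 .
\]
Let $\fn_0\le\fn$ be the least element of $\cS_{|\fn|}(\pi,\tau)$. By Claims 2 and 1, there is $V_0\subset K$ of type $\fn_0$ with $M/V_0$ generic for $\tau$. Hence
\[
[V_\beta,V_0]\ge[V_\beta,M]-[V_\beta,M/V_0]>0 .
\]
By Lemma \ref{lem smallest}, $\beta$ is the smallest root of $\fn_0$. By Lemma \ref{lem criterion}, $\fn_0-\beta$ is minimal for $I_\beta(\tau)$. By Lemma \ref{lem open}(1) and induction, so is $\fn-\beta$. Both take $I_\beta(\tau)$ to $\pi$, so $\fn=\fn_0$.
\end{proof}

\section{Reduction to the family of simple roots}\label{s universal}

\subsection{Seeds}
From now on $\kk$ has characteristic zero. For $\mathbf a\in\mathbb N^N$, let $L(\mathbf a)$ be the simple head of $S_{\beta_N}^{\circ a_N}\circ\cdots\circ S_{\beta_1}^{\circ a_1}$. We use the following facts about the cluster structure on $\cR$ \cite{GLS13,KKKO18,KKOP18,KK19}. A \emph{seed} is a certain set of $N$ pairwise commuting real simple modules. We call the members of seeds \emph{cluster modules}.
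\begin{enumerate}
\item[(C1)] The initial seed consists of $M_1,\dots,M_N$. Here $M_k=L(\mathbf a)$, with $a_j=1$ if $j\le k$ and $i_j=i_k$, and $a_j=0$ otherwise. The module $M_k$ commutes with $S_{\beta_j}$ for $j\le k$. If $k$ is the last occurrence of $i_k$, then $M_k$ commutes with all simple modules.
\item[(C2)] All seeds are obtained from the initial one by mutations. A mutation replaces a member $X$ by a module $X'$, and there is an exact sequence
\[ 0\to U'\to X\circ X'\to U\to0. \]
Here $U,U'$ are products of the other members, and $\Lambda(U',X)=\Lambda(U,X)+2$.
\item[(C3)] Every $S_\beta$ is a cluster module.
\end{enumerate}
We also use that $\tL(X,Y)=\frac12(\Lambda(X,Y)+(\wt X,\wt Y))$ is a non-negative integer for simple $X,Y\in\cR$.

Assume that the family is non-degenerate, so that $\cF$ is faithful. Apply Lemma \ref{lem transfer} with $\tau$ the unit object, $X$ simple and $\phi$ the identity. As $\cF\rr_{X,S}\ne0$, we get $\Lambda(\cF X,\cF S)-\Lambda(X,S)=\ell_S(\wt X)$. By the mirror argument, this difference is also linear in $\wt S$. So there is a bilinear form $b$ with
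\begin{equation}\label{eq bilinear}
\Lambda(\cF X,\cF S)=\Lambda(X,S)+b(\wt X,\wt S),\qquad \ell_S=b(-,\wt S),
\end{equation}
for all simple $X,S\in\cR$.

\begin{lemma}\label{lem tropical}
For any simple $\tau\in\cC$ and any mutation as in \emph{(C2)},
\[
\Lambda(\tau,\cF X)+\Lambda(\tau,\cF X')=\max\{\Lambda(\tau,\cF U),\Lambda(\tau,\cF U')\}.
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ is the mirror of (R3). Suppose that it is strict. Then the non-zero composite of $R$-matrices
\[
\tau\circ\cF X\circ\cF X'\to\cF X\circ\cF X'\circ\tau
\]
induces zero on both $\cF U'$ and $\cF U$. So it gives a non-zero morphism $\tau\circ\cF U\to\cF U'\circ\tau$. By (R2), $\omega=\hd(\tau\circ\cF U')$ is then a subquotient of $\tau\circ\cF U$. By Lemma \ref{lem nonzero}(2) and (R3),
\[
\Lambda(\tau,\cF X)+\Lambda(\cF U',\cF X)=\Lambda(\omega,\cF X)\le\Lambda(\tau,\cF X)+\Lambda(\cF U,\cF X).
\]
As $\wt U=\wt U'$, this contradicts (C2) and \eqref{eq bilinear}.
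\end{proof}

\subsection{Models}
Let $\tau\in\cC$ and $\bar\tau\in\cR$ be simple, and let $\mu$ be a linear form on $\mathbb Q^r$. We say that $\bar\tau$ is a \emph{model of $\tau$ with form $\mu$} if
\begin{equation}\label{eq model}
\Lambda(\tau,\cF X)=\Lambda(\bar\tau,X)+\mu(\wt X)
\end{equation}
for all cluster modules $X$. Lemma \ref{lem tropical} applies both to $\cF$ and to the identity functor of $\cR$. So it is enough to check \eqref{eq model} on one seed.

\begin{lemma}\label{lem model}
Every simple $\tau\in\cC$ has a model. If $\bar\tau$ is a model of $\tau$ with form $\mu$, then $I_\beta(\bar\tau)$ is a model of $I_\beta(\tau)$ with form $\mu+b(\beta,-)$.
\end{lemma}

\begin{proof}
For the second assertion, check \eqref{eq model} on a seed containing $S_\beta$. There it follows from Lemma \ref{lem nonzero}(2) and \eqref{eq bilinear}.

For the first assertion, we claim that
\begin{equation}\label{eq triangular}
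\tL(L(\mathbf a),M_k)=a_k+\sum_{j<k}a_j\,\tL(S_{\beta_j},M_k).
\end{equation}
By Lemma \ref{lem costandard}(2), $\tL(S_{\beta_j},S_{\beta_l})$ is $0$ for $j>l$ and $1$ for $j=l$. So by (R3), $\tL(L(\mathbf a),M_k)=0$ if $a_1=\dots=a_k=0$. The remaining factors of $L(\mathbf a)$ commute with $M_k$, so their contributions add, by Lemma \ref{lem nonzero}(2). Finally $M_k=\hd(S_{\beta_k}\circ Y)$, where $Y$ is a simple quotient of a product of smaller root modules. The mirror of the same lemma gives $\tL(S_{\beta_k},M_k)=1$. This proves \eqref{eq triangular}.

Let $\mu_0$ be the linear form with $\mu_0(\alpha_i)=\Lambda(\tau,\sigma_i)$. By (R3), the numbers
\[
t_k=\tfrac12\bigl(\Lambda(\tau,\cF M_k)-\mu_0(\wt M_k)\bigr)
\]
are integers. There is a unique $\mathbf a\in\mathbb Z^N$ for which the right side of \eqref{eq triangular} equals $t_k$ for all $k$.

If $M_l$ commutes with all simple modules, then $\tL(M_l,X)$ is linear in $\wt X$, by (R3). The parameters of these $M_l$ add up to $(1,\dots,1)$. So adding a multiple of $(1,\dots,1)$ to $\mathbf a$ changes the right side of \eqref{eq triangular} by a linear function of $\wt M_k$. In this way we make $\mathbf a$ non-negative. Then $\bar\tau=L(\mathbf a)$ satisfies \eqref{eq model} on the initial seed, for some $\mu$.
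\end{proof}

\begin{theorem}\label{thm universal}
Let $\bar\tau$ be a model of $\tau$. For a multiset $\fn$, the following are equivalent:
\begin{enumerate}
\item $\fn$ is minimal for $\tau$;
\item $\fn$ is minimal for $\bar\tau$;
\item $\fn$ is open in $K(I_\fn(\bar\tau))$.
\end{enumerate}
In particular, $I_\fn(\tau)\mapsto I_\fn(\bar\tau)$ for minimal $\fn$ is a bijection between the constituents of $\hd(\tau\circ\sigma^\bd)$ and those of $\hd(\bar\tau\circ W_\bd)$.
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Theorem \ref{thm geometry}. Let $\beta$ be the smallest root of $\fn$. By Lemma \ref{lem model} and (C3),
\[
\Lambda(I_\fn(\tau),\sigma_\beta)-\Lambda(\tau,\sigma_\beta)=\Lambda(I_\fn(\bar\tau),S_\beta)-\Lambda(\bar\tau,S_\beta)+b(|\fn|,\beta).
\]
By \eqref{eq bilinear}, the numbers $\kappa_\beta(\fn)$ for $\cC$ and for $\cR$ also differ by $b(|\fn|,\beta)$. So the equality in Lemma \ref{lem criterion} holds for $\tau$ if and only if it holds for $\bar\tau$. Since $I_\beta(\bar\tau)$ is a model of $I_\beta(\tau)$, the equivalence of (1) and (2) follows by induction on the number of roots. The last assertion follows from Theorem \ref{thm main}.
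\end{proof}

\end{document}
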